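\documentclass[10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}[1]{\cdot10^{#1}}

\begin{document}

\title[One-way transitions and $M\setminus L$]{One-way transitions and the difference between the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two features of the difference $M\setminus L$ of the Markov and Lagrange spectra have shaped the current picture of this set. Each known piece of it keeps away from the endpoints of the gap of $L$ that contains it, and its Hausdorff dimension is less than one.

We show that the first feature is not a general law: an explicit isolated point $3.004088\dots$ of the classical Lagrange spectrum is a limit of subsets of $M\setminus L$ of positive dimension. This answers two questions of Erazo, Jeffreys and Moreira. We then show that the second feature does not extend to other surfaces: for an open set of hyperbolic surfaces with one cusp, $M\setminus L$ contains an interval.
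\end{abstract}
\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $L$ is the set of finite values of
$$\limsup_{p,q\to\infty}\frac1{|q(q\alpha-p)|}$$
as $\alpha$ runs over the positive irrational numbers. The \emph{Markov spectrum} $M$ is the set of finite values of $\sup_{v\in\mathbb Z^2\setminus\{0\}}1/|Q(v)|$ as $Q$ runs over the real binary quadratic forms of discriminant $1$. Both sets are closed, $L\subset M$, and they agree below $3$ and above $4.5278\dots$. We refer to \cite{CF} for the classical theory.

Freiman \cite{Fr} discovered in 1968 that $M\neq L$, and Flahive \cite{Fl} related his examples to periodic words without symmetry. Matheus and Moreira \cite{MM} proved that $0.53<HD(M\setminus L)<0.99$, and deduced that $M$ and $L$ have the same interior. The upper bound was later lowered to $0.796445$ \cite{MMPV}. It is also known that $M\setminus L$ is not closed \cite{LMMV} and that its infimum is $3$ \cite{ELMMV}. In these last two results, the points of $M\setminus L$ lie in infinitely many different gaps of $L$, and their limit belongs to the set $L'$ of accumulation points of $L$.

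Erazo, Jeffreys and Moreira \cite{EJM} point out that all known pieces of $M\setminus L$ look alike. Each is a compact subset of a gap of $L$ whose right endpoint lies in $L'$. They ask two questions. Is the intersection of $M$ with a maximal gap of $L$ always closed? Is $M'\cap L=L'$?

\subsection{Main results}

Exponents on digits denote repetition. Consider the words
\begin{gather*}
b_j=1^j22,\qquad c=112^5,\qquad R=b_2b_6b_5b_4cb_2,\\
U=b_6b_4b_4cb_2,\qquad V=b_6b_4b_4R,\qquad W=b_6b_4R,\qquad A=UV,\qquad B=WUA.
\end{gather*}
The lengths of $U,V,W,A,B$ are $31,56,50,87,168$. Let $\ell=3.004088\dots$ be the Lagrange value of the continued fraction with period $AAB$.

\begin{theorem}\label{t.1}
The number $\ell$ is an isolated point of $L$. For every $\varepsilon>0$, the set $(M\setminus L)\cap(\ell-\varepsilon,\ell)$ has positive Hausdorff dimension.
\end{theorem}

Both questions therefore have a negative answer.

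\begin{corollary}
We have $M'\cap L\neq L'$. The intersection of $M$ with the maximal gap of $L$ ending at $\ell$ is not closed.
\end{corollary}

Now let $\Gamma\subset SL_2(\mathbb R)$ be a lattice containing $-I$ and having one cusp. Let $\mathcal V\subset\mathbb R^2$ be the orbit of a non-zero vector fixed by a parabolic element. Define $M(\Gamma)$ by using $\mathcal V$ in place of $\mathbb Z^2\setminus\{0\}$. Define $L(\Gamma)$ as the set of finite values of $\limsup 1/|y(y\alpha-x)|$, where $(x,y)\in\mathcal V$, $|y|\to\infty$, and $\alpha$ is not a parabolic point. A different choice of $\mathcal V$ multiplies both spectra by the same constant. For $\Gamma=SL_2(\mathbb Z)$ we recover $M$ and $L$.

\begin{theorem}\label{t.2}
For every sufficiently large $g$, there is a non-empty open set of hyperbolic surfaces of genus $g$ with one cusp for which $M(\Gamma)\setminus L(\Gamma)$ contains an interval.
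\end{theorem}

So the inequality $HD(M\setminus L)<1$ and the equality of interiors from \cite{MM} both fail for general surfaces, and the failure is stable under perturbation.

\begin{remark}
These results do not settle the three larger problems about the classical spectra: the value of $HD(M\setminus L)$, Berstein's conjecture $[4.1,4.52]\subset L$ (see \cite{EMM,Y} for recent progress), and Moreira's question \cite{Mo} of whether the local dimension of $L$ is monotone. In particular, the set of sequences trapped in Section \ref{s.replication} has zero entropy, so it is not a counterexample to monotonicity.
\end{remark}

\subsection{The spectra in terms of sequences}

For a sequence $a=(a_i)_{i\in\mathbb Z}$ of positive integers, put
$$P_i=[0;a_{i-1},a_{i-2},\dots],\qquad F_i=[0;a_{i+1},a_{i+2},\dots],\qquad\lambda_i=a_i+P_i+F_i,\qquad m(a)=\sup_i\lambda_i.$$
Then $M$ is the set of finite values of $m$, and $L$ is the closure of the set of values of $m$ on periodic sequences \cite[Chapters 1 and 3]{CF}.

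\subsection{Ideas behind the proof of Theorem \ref{t.1}}

We follow the scheme of local uniqueness and replication that goes back to Freiman and is developed in \cite{MM}. There it is applied to a period of odd length. A change in the distant digits then raises one of two consecutive maxima, which isolates the periodic value in both spectra.

Our period $AAB$ has even length, so suitable changes lower all the maxima at once. A sequence can enter the orbit $\overline{AAB}$ from a Cantor set of pasts, follow it for as long as we like, and leave it, with Markov value below $\ell$ throughout. The new point is that there is only one way to leave, and it ends in a second periodic orbit $\overline A$, from which there is no exit. These sequences therefore contribute to $M$, but they cannot be closed up to contribute to $L$.

\subsection{Ideas behind the proof of Theorem \ref{t.2}}

We build a surface containing two invariant sets joined by a one-way passage. The first lies in a one-holed torus with very short boundary, so its limit set is very thick. The second is a horseshoe that a geodesic cannot leave without going high into the cusp. The heights of the geodesics running from the first set to the second form a difference of two Cantor sets, which contains an interval by Newhouse's gap lemma.

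\subsection{Organization of the article}

Section \ref{s.prelim} contains the numerical estimates. Section \ref{s.forced} describes the possible continuations of $A$, Section \ref{s.unique} proves local uniqueness, and Section \ref{s.replication} completes the proof of Theorem \ref{t.1}. Theorem \ref{t.2} is proved in Section \ref{s.surface}, which is independent of the others.

\section{Preliminary estimates}\label{s.prelim}

Let $w$ be a word of length $n$, and let $q,q'$ be the last two denominators of the convergents of $[0;w]$. Let $\varphi_w$ be the M\"obius map sending $[0;\omega]$ to $[0;w\omega]$. Then
\begin{equation}\label{e.diff}
\varphi_w(z')-\varphi_w(z)=(-1)^n\,\frac{z'-z}{\rho^2}\cdot\frac{1+rz}{1+rz'},\qquad \rho=\rho(w,z)=q+q'z,\quad r=q'/q.
\end{equation}
Here $r$ is the continued fraction of the reversed word, and $\rho(ww',z)=\rho(w,\varphi_{w'}(z))\rho(w',z)$. For $b_2,b_4,b_5,b_6,c$, the pairs $(q,q')$ are $(12,5)$, $(31,13)$, $(50,21)$, $(81,34)$, $(169,70)$.

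\subsection{Sequences of small Markov value}

A \emph{run} is a maximal block of equal digits, possibly infinite. A \emph{cut} is a position at which the sequence reads $\dots2\,1\,1\,2\,2^*\,1^6\,2\dots$, where the asterisk marks the position.

\begin{lemma}\label{l.rules}
If $m(a)<3.0044$, then $a\in\{1,2\}^{\mathbb Z}$ and $a$ obeys the following rules:
\begin{itemize}
\item no run has length $1$ or $3$;
\item a run of at least four $2$'s is adjacent only to runs $1^2$;
\item if runs $1^2$ and $1^j$ are separated by the run $2^2$, then $j\in\{2,4,6\}$.
\end{itemize}
If $a$ obeys these rules, then $\lambda_i<3.003$ unless $i$ is a cut of $a$ or of its reversal.
\end{lemma}

\begin{proof}
Since $m(a)<\sqrt{12}$, the digits are $1$ and $2$ \cite[Chapter 1]{CF}. The words $121$ and $212$ give values above $3.06$, so all runs have length at least $2$. A tail $[0;2,2,\dots]$ lies in $[0.4127,0.4227]$. Hence a tail $u_j=[0;1^j,2,2,\dots]$ satisfies
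$$u_2\in[0.5855,0.5873],\quad u_3\in[0.630,0.631],\quad u_4\in[0.6131,0.6135],\quad u_6\in[0.6172,0.6174],$$
and $u_j\in[0.6179,0.62]$ for $j=5$ and $7\le j\le\infty$.

Only a digit $2$ adjacent to a run $1^j$ can have $\lambda_i>2.9$. There $\lambda_i=2+u_j+y$, where $y$ is the tail on the other side. Let $k$ be the length of the run containing this digit.

Suppose $k\ge3$. Then $y\ge0.4127$, which forces $j=2$. If $k=3$, then $y\ge0.4189$ and $\lambda_i\ge3.0044$. If $k\ge4$, then $y\le0.4145$ and $\lambda_i<3.003$.

Suppose $k=2$, and let $1^{j'}$ be the run on the other side. The identity $\varphi_2(z)+\varphi_{11}(z)=1$ gives $\lambda_i=3+u_j-u_{j'+2}$. This is at least $3.0044$ if $j=3$, or if $j'=2$ and $j\notin\{2,4,6\}$. In the remaining cases it is less than $3.003$, unless $(j',j)=(2,6)$.
\end{proof}

Until the end of Section \ref{s.replication}, all sequences obey these rules. Applying the rules once more, a tail that starts at the beginning of a run lies in the following range. Each column is in increasing order.

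\begin{center}\small
\begin{tabular}{ll|ll}
$1^2\,2^k$, $k\ge4$ & $[0.585782,\,0.585811]$ & $2^5$ & $[0.41418938,\,0.41418952]$\\
$b_2$, then $1^2$ & $[0.586603,\,0.586608]$ & $2^7$ & $[0.41421284,\,0.41421286]$\\
$b_2$, then $1^4$ or $1^6$ & $[0.586725,\,0.586744]$ & $2^k$, $k\ge8$ & $[0.41421354,\,0.41421369]$\\
$b_4$, then $1^2$ & $[0.6133925,\,0.6133933]$ & $2^6$ & $[0.41421768,\,0.41421772]$\\
$b_4$, then $1^j$, $j\ge4$ & $[0.6134108,\,0.6134152]$ & $2^4$ & $[0.414353,\,0.414355]$\\
$b_6$ & $[0.6173555,\,0.6173590]$ & $2^2$ & $[0.41898,\,0.41981]$\\
$1^j$, $j\ge7$ & $[0.61793,\,0.61830]$ &&\\
$b_5$ & $[0.619803,\,0.619805]$ &&
\end{tabular}
\end{center}

\subsection{Deviations from the periodic sequence $\overline A$}

Let $p$ and $f$ be the values of $P_i$ and $F_i$ at the last digit of $A$ in $\overline A$:
$$f=[0;\overline A],\qquad p=[0;2,\overline{c\,b_2b_4b_5b_6b_2b_4b_4b_6\,c\,b_2b_4b_4b_6}],\qquad\ell_0=2+p+f=3.004088\dots$$

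Consider a cut $i$ of some sequence, and compare its future with $\overline A$ run by run. Suppose the first run of different length starts after $n$ digits. Then \eqref{e.diff}, the rules and the ranges above confine the \emph{deviation} $F_i-f$ to a few intervals. Table \ref{tab.F} lists them, and Table \ref{tab.P} does the same for $P_i-p$. Runs that are forced by the rules are omitted. The second column shows the run that occurs in $\overline A$.

For example, for $n=8$ in Table \ref{tab.F} we have $(q,q')=(81,34)$ and $z=0.6134109$. Replacing $1^4$ by $1^5$ gives $z'\approx0.619804$, and the deviation is about $0.006393/(101.856\cdot102.073)\approx6.149\e{-7}$. The finest row is $n=31$, where $(q,q')=(385990231,161723448)$ and $z=0.6173583$. Every entry is one such application of \eqref{e.diff}.

\begin{table}[ht]\small
\begin{tabular}{r|c|l|l}
$n$&run&$\rho^2$&possible values of $F_i-f$\\\hline
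8&$1^4$&$1.0375\e{4}$&$+[3.7,4.8]\e{-7}$, $+[6.14,6.16]\e{-7}$, $-[2.5,2.8]\e{-6}$\\
14&$1^4$&$1.5759\e{7}$&$+[2.4,3.2]\e{-10}$, $+[4.05,4.07]\e{-10}$, $-[1.70,1.78]\e{-9}$\\
20&$1^2$&$2.3499\e{10}$&$+[1.1,1.5]\e{-12}$\\
22&$2^5$&$1.3696\e{11}$&$+([1.70,1.72]\cup[1.76,1.78]\cup[2,13])\e{-16}$, $+[3.4,4.2]\e{-14}$\\
29&$2^2$&$6.0721\e{15}$&$+[8.9,9.4]\e{-19}$\\
31&$1^6$&$2.3603\e{17}$&$+([1.672,1.675]\cup[1.681,1.683])\e{-20}$,\\
&&&$+([1.310,1.312]\cup[1.316,1.317]\cup[1.350,1.353])\e{-19}$\\
39&$1^4$&$2.4487\e{21}$&$+[1.0,1.2]\e{-23}$, $-[1.5,2.7]\e{-24}$\\
45&$1^4$&$3.7196\e{24}$&$+[7.1,7.6]\e{-27}$, $-[1.0,1.8]\e{-27}$\\
51&$1^2$&$5.5500\e{27}$&$-[4.7,6.0]\e{-30}$\\
53&$2^2$&$3.2498\e{28}$&$+[1.67,1.74]\e{-31}$\\
55&$1^6$&$1.2632\e{30}$&$+[3.1,26]\e{-33}$\\
63&$1^5$&$1.3162\e{34}$&$+([1.1,1.5]\cup[1.85,1.87]\cup[4.8,5.0]\cup[25,27])\e{-37}$\\
70&$1^4$&$5.2042\e{37}$&$+[7.5,9.5]\e{-41}$, $+[1.227,1.231]\e{-40}$\\
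76&$1^2$&$7.7602\e{40}$&$+[3.5,4.4]\e{-43}$\\
78&$2^5$&$4.5229\e{41}$&$+([5.1,5.4]\cup[6.25,6.27]\cup[36,37])\e{-47}$, $+[1.0,1.3]\e{-44}$\\
85&$2^2$&$2.0052\e{46}$&$+[2.7,2.9]\e{-49}$\\
$\ge87$&&&less than $5\e{-50}$ in absolute value
\end{tabular}
\smallskip
\caption{Deviations of the future.}\label{tab.F}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{r|c|l|l}
$n$&run&$\rho^2$&possible values of $P_i-p$\\\hline
3&$2^5$&$38.970$&$-([6.01,6.03]\cup[6.19,1500])\e{-7}$\\
10&$2^2$&$1.7276\e{6}$&$-[3.0,3.3]\e{-9}$\\
12&$1^4$&$6.6984\e{7}$&$-([4.01,4.04]\cup[4.15,4.17])\e{-10}$, $+[5.8,5.9]\e{-11}$\\
18&$1^5$&$1.0218\e{11}$&$-([1.4,2.5]\cup[6.2,6.3]\cup[32,34])\e{-14}$\\
25&$1^6$&$4.0511\e{14}$&$-[1.4,6.1]\e{-18}$, $+[9.7,9.9]\e{-18}$\\
33&$1^2$&$4.1283\e{18}$&$-[6.3,8.0]\e{-21}$\\
35&$2^2$&$2.4171\e{19}$&$+[2.2,2.3]\e{-22}$\\
37&$1^4$&$9.3720\e{20}$&$-[4.1,4.3]\e{-24}$, $+[2.8,3.0]\e{-23}$\\
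43&$1^4$&$1.4236\e{24}$&$-[2.7,4.6]\e{-27}$, $+[1.8,2.0]\e{-26}$\\
49&$1^6$&$2.1681\e{27}$&$-[2.6,12]\e{-31}$, $+([1.8,1.9]\cup[14,15])\e{-30}$\\
57&$1^2$&$2.2081\e{31}$&$-[1.2,1.6]\e{-33}$\\
59&$2^5$&$1.2869\e{32}$&$-([1.82,1.83]\cup[1.874,2.21]\cup[12,13]\cup[370,440])\e{-37}$\\
66&$2^2$&$5.7052\e{36}$&$-[9.3,9.8]\e{-40}$\\
68&$1^4$&$2.2121\e{38}$&$-([1.215,1.224]\cup[1.25,1.27])\e{-40}$, $+[1.7,1.8]\e{-41}$\\
74&$1^4$&$3.3602\e{41}$&$-[7.9,8.4]\e{-44}$, $+[1.1,2.0]\e{-44}$\\
80&$1^6$&$5.1175\e{44}$&$-[6.0,6.24]\e{-47}$, $-[7.6,7.8]\e{-48}$, $+[1.1,4.9]\e{-48}$\\
$\ge88$&&&less than $7\e{-51}$ in absolute value
\end{tabular}
\smallskip
\caption{Deviations of the past.}\label{tab.P}
\end{table}

We also need three contraction rates:
$$\kappa_A=|\varphi_A'(f)|=1.28292\e{-48},\qquad\kappa=|\varphi_{WU}'(f)|=1.94875\e{-45},\qquad\kappa_B=\kappa\kappa_A=2.5001\e{-93}.$$
Let $\psi$ be the map that updates $P_i$ when $A$ is appended to a past ending with the digit $2$. Both $\varphi_A$ and $\psi$ are decreasing. Their fixed points are $f$ and $p$, and both have derivative $-\kappa_A$ there.

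We say that a cut \emph{follows} a word if that word ends at the cut. Below, $U$, $V$ and $W$ are always preceded by the digit $2$. Rows 18 and 43 of Table \ref{tab.P} give
\begin{align}
p-P_i&\in[6.2,6.3]\e{-14}&&\text{if $i$ follows }U,\label{e.U}\\
p-P_i&\in[2.7,4.6]\e{-27}&&\text{if $i$ follows }W.\label{e.W}
\end{align}
Applying $\psi$, we also get
\begin{equation}\label{e.UA}
P_i-p\in[7.9,8.1]\e{-62}\ \text{ if $i$ follows }UA,\qquad|P_i-p|<10^{-95}\ \text{ if $i$ follows }AA.
\end{equation}

In the sequence $\overline{AAB}$, let $p'$ be the value of $P_i$ at the end of $B$, and let $f'=[0;\overline{BAA}]$. Put $p_*=\psi(p')$ and $f_*=\varphi_A(f')$. By \eqref{e.UA} and row 14 of Table \ref{tab.F},
\begin{equation}\label{e.star}
p-p_*\in[1,1.1]\e{-109},\qquad f_*-f\in[2.1,2.29]\e{-57}.
\end{equation}

\begin{lemma}\label{l.values}
Let $a$ be a concatenation of $A$'s and $B$'s, either bi-infinite, or beginning with $B$ and preceded by a left-infinite concatenation of $b_4$'s and $b_6$'s. Then $\lambda_i<\ell_0+10^{-61}$, except at the ends of blocks that are followed by the blocks $AB$. In particular,
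$$\ell=m(\overline{AAB})=2+p_*+f_*\in(\ell_0+2\e{-57},\ \ell_0+2.3\e{-57}).$$
\end{lemma}

\begin{proof}
The sequence obeys the rules and its reversal has no cuts, so only the cuts of $a$ matter.
\begin{itemize}
\item At the cut inside $R$, the run $2^5$ in row 3 of Table \ref{tab.P} is replaced by $2^2$. So $P_i<p-10^{-4}$, while $F_i<f+10^{-6}$.
\item A cut following $U$ is followed by $U$ or $V$. So $F_i\le f+4.2\e{-14}$, and \eqref{e.U} gives $\lambda_i<\ell_0$.
\item A cut following $W$ is followed by $UU$. So $F_i\le f+1.74\e{-31}$, and \eqref{e.W} gives $\lambda_i<\ell_0$.
\item The remaining cuts are the ends of the blocks $A$ and $B$, where \eqref{e.UA} applies. If $B$ comes next, then $F_i<f-10^{-9}$. If $AA$ comes next, then $|F_i-f|<10^{-95}$.\qedhere
\end{itemize}
\end{proof}

\section{Forced continuations}\label{s.forced}

In this section, $m(a)<\ell_0+3\e{-57}$. A future \emph{exceeds} a word if it differs from the word in some run and the first such difference makes the continued fraction larger.

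\begin{lemma}\label{l.ceiling}
\begin{itemize}
\item[(i)] A future beginning with the run $1^2$ does not exceed $R$.
\item[(ii)] At a cut following $U$, the future does not exceed $V$.
\item[(iii)] At a cut following $W$, the future does not exceed $UU$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the runs of $R$ after the first. Each one that starts after an even number of digits is the largest the rules allow. Each one that starts after an odd number of digits is the smallest they allow.

(ii) By (i), a future exceeding $V$ has a positive deviation in row 8, 14 or 20 of Table \ref{tab.F}. Then $F_i\ge f+1.1\e{-12}$, which contradicts \eqref{e.U} and the bound on $m(a)$.

(iii) The word $UU$ agrees with $A$ up to and including the run at $n=51$. Its final part $cb_2$ cannot be exceeded, for the same reason as in (i). So a future exceeding $UU$ has a positive deviation in a row $n\le45$. Then $F_i\ge f+7.1\e{-27}$, which contradicts \eqref{e.W}.
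\end{proof}

\begin{proposition}\label{p.three}
Let $i$ be a position following $UA$ or $AA$. Then one of the following holds:
\begin{enumerate}
\item the future of $i$ begins with $A$;
\item the future of $i$ begins with $BA$, and $F_i<f'+10^{-140}$;
\item $F_i<f'-4.2\e{-102}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the rules, $1^6$ is the largest continuation of the word $2b_2$, with which $U$, $V$ and $W$ end. If $i$ is not a cut, then (3) holds. So assume that $i$ is a cut.

By \eqref{e.UA}, $F_i<f+4\e{-57}$. This excludes the positive deviations in rows $n\le85$ of Table \ref{tab.F}. Lemma \ref{l.ceiling}(ii) excludes the negative deviations in rows 39, 45 and 51. Therefore
\begin{equation}\label{e.dich}
\text{the future begins with }A,\quad\text{or}\quad F_i\le f-1.7\e{-9}.
\end{equation}
The second alternative comes from row 8 or row 14. Row 8 gives (3). In row 14, the future begins with $b_6b_4$ and the run $1^2$, and we compare it with $BA=W\,UU\,V\,A$. By Lemma \ref{l.ceiling}, it does not exceed $B$.

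If it differs from $B$, the difference is negative. Tails starting with different runs differ by more than $2.3\e{-5}$, so by \eqref{e.diff} the difference has size greater than $2\e{-5}\kappa_B$. This gives (3).

Otherwise, let $j$ be the end of this $B$. It follows $UA$, so $F_j<f+4\e{-57}$ and \eqref{e.dich} holds at $j$. The map $\varphi_B$ is increasing, with derivative close to $\kappa_B$ near $f$. Also $f'=\varphi_B(z)$ with $|z-f|<10^{-95}$. The two alternatives at $j$ thus give (2) and (3), respectively.
\end{proof}

\section{Local uniqueness at the level $\ell$}\label{s.unique}

\begin{proposition}\label{p.unique}
If $m(a)=\lambda_0=\ell$, then $a$ or its reversal contains the word $ABA$.
\end{proposition}

By Lemma \ref{l.rules}, we may assume that $0$ is a cut. The proof has two steps.

\begin{lemma}\label{l.first}
The position $0$ follows $A$ and is followed by $A$.
\end{lemma}

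\begin{proof}
We have $(P_0-p)+(F_0-f)=\ell-\ell_0\in(0,2.3\e{-57})$. Suppose that one of the two deviations belongs to a row of its table other than the last. Then it has size at least $2.7\e{-49}$. The other deviation must have the opposite sign and the same size, up to a relative error of $10^{-8}$.

The tables rule this out. In absolute value, the positive intervals of Table \ref{tab.F} are disjoint from the negative intervals of Table \ref{tab.P}, and vice versa. The closest pairs of rows are $(8,3)$, $(14,12)$, $(63,59)$, $(70,68)$ and $(78,80)$.
\end{proof}

Put $P=P_{-87}$ and $F=F_{87}$, so that
\begin{equation}\label{e.balance}
\psi(P)+\varphi_A(F)=\ell-2=\psi(p')+\varphi_A(f').
\end{equation}
The inequalities $\lambda_{\pm87}\le\ell$ give
\begin{equation}\label{e.upper}
P<p+2.3\e{-57},\qquad F<f+2.3\e{-57}.
\end{equation}
Together with \eqref{e.balance}, these imply $|P-p|<2\e{-9}$ and $|F-f|<2\e{-9}$. In this range both derivatives equal $-\kappa_A$ up to a relative error of $10^{-8}$. Hence
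\begin{equation}\label{e.linear}
P-p'=(1+\theta)(f'-F),\qquad|\theta|<10^{-7}.
\end{equation}

\begin{lemma}\label{l.second}
The future of the position $87$ begins with $BA$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p.three} at $i=87$. In case (1) we have $|F-f|<10^{-48}$, so \eqref{e.linear} gives $P-p\in-[1.6,1.8]\e{-9}$. This value does not appear in Table \ref{tab.P}.

In case (3), \eqref{e.upper} and \eqref{e.linear} show that $f'-F$ and $P-p'$ both lie in
$$I=[4\e{-102},\ 2.4\e{-57}].$$

We first list the possibilities for $f'-F$. The expansion of $f'$ begins with $WU\cdot AAA$, and $WU$ has odd length. A deviation inside $WU$ is too large to lie in $I$. So $(f'-F)/\kappa$ lies in a positive interval of Table \ref{tab.F}, or is less than $5\e{-50}$.

Next we list the possibilities for $P-p'$. The expansion of $p'$ begins with
$$2\ \ (c\,b_2b_4b_5b_6b_2b_4b_4b_6)\ (c\,b_2b_4b_4b_6)\ (c\,b_2b_4b_4b_6)\ (c\,b_2b_4b_5b_6b_2b_4b_6)\ (c\,b_2b_4b_5\dots$$
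By \eqref{e.diff}, positive deviations at $n\le97$ exceed $3.8\e{-57}$, and those at $n>161$ are below $2\e{-103}$. The remaining positive deviations are in Table \ref{tab.third}. Its finest row, $n=111$, comes from \eqref{e.diff} with $(q,q')=(9886736,4149485)$ and $z=0.6173556$, after multiplying by $-\kappa_A/\kappa=-6.5833\e{-4}$.

The intervals of Table \ref{tab.third} lie above $5\e{-50}$ and avoid the positive intervals of Table \ref{tab.F}. This contradicts \eqref{e.linear}, so only case (2) remains.
\end{proof}

\begin{table}[ht]\small
\begin{tabular}{r|c|l|l}
$n$&run&$\kappa\rho^2$&possible positive values of $(P-p')/\kappa$\\\hline
99&$1^4$&$1.0175\e{11}$&$[2.6,2.8]\e{-13}$\\
105&$1^4$&$1.5456\e{14}$&$([1.735,1.755]\cup[1.80,1.81])\e{-16}$\\
111&$1^6$&$2.3539\e{17}$&$([1.676,1.679]\cup[1.685,1.687])\e{-20}$,\\
&&&$([1.313,1.315]\cup[1.319,1.321]\cup[1.354,1.356])\e{-19}$\\
130&$1^4$&$2.4016\e{28}$&$[1.63,1.65]\e{-31}$\\
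143&$1^6$&$1.4524\e{35}$&$[2.7,2.8]\e{-38}$\\
153&$2^2$&$8.6661\e{39}$&$[6.1,6.5]\e{-43}$\\
155&$1^4$&$3.3602\e{41}$&$[7.9,8.4]\e{-44}$\\
161&$1^6$&$5.1175\e{44}$&$[6.0,6.24]\e{-47}$, $[7.6,7.8]\e{-48}$
\end{tabular}
\smallskip
\caption{Deviations from $p'$.}\label{tab.third}
\end{table}

Lemmas \ref{l.first} and \ref{l.second} prove Proposition \ref{p.unique}.

\section{Replication and end of the proof of Theorem \ref{t.1}}\label{s.replication}

\begin{proposition}\label{p.replication}
Let $m(a)<\ell+10^{-200}$. If a position follows $AB$ and is followed by $A$, then it is followed by $AABA$ or by $\overline A$.
\end{proposition}

\begin{proof}
Call this position $i_0$, and put $i_k=i_0+87k$. Since $i_0$ follows $AB$, we have $|P_{i_0}-p'|<10^{-140}$ and $|P_{i_1}-p_*|<10^{-187}$.

Suppose that $i_0$ is followed by $A^{k+1}$, and apply Proposition \ref{p.three} at $i_{k+1}$. In cases (2) and (3) we get $F_{i_k}>f_*-10^{-187}$. Since $\lambda_{i_k}<\ell+10^{-200}$, this forces
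\begin{equation}\label{e.exit}
P_{i_k}<p_*+10^{-186}.
\end{equation}
For $k=0$, \eqref{e.exit} fails by \eqref{e.UA} and \eqref{e.star}. For $k\ge2$, we have $|P_{i_k}-p|<10^{-156}$, so it fails by \eqref{e.star}. Thus the repetition of $A$ can stop only at $i_2$.

At $i_2$, case (3) would give $F_{i_1}>f_*+5\e{-150}$, and hence $\lambda_{i_1}>\ell+10^{-150}$. So either case (2) holds at $i_2$ and we get $AABA$, or $A$ repeats forever.
\end{proof}

\begin{corollary}\label{c.isolated}
The number $\ell$ is isolated in $L$.
\end{corollary}

\begin{proof}
Otherwise there are periodic sequences $a^{(j)}$ with $m(a^{(j)})=\lambda_0(a^{(j)})\to\ell$ and $m(a^{(j)})\ne\ell$. A subsequence converges to some $a$ with $m(a)=\lambda_0(a)=\ell$. By Proposition \ref{p.unique}, infinitely many $a^{(j)}$ contain $ABA$, up to reversal.

A periodic sequence containing $B$ cannot end with $\overline A$. So Proposition \ref{p.replication}, applied repeatedly, shows that these $a^{(j)}$ equal $\overline{AAB}$ for large $j$. Their Markov value is then $\ell$, a contradiction.
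\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.1}]
Let $\vartheta$ be a left-infinite concatenation of the words $b_4$ and $b_6$, let $k\ge1$, and put
$$a=\vartheta\,BB\,(AAB)^k\,\overline A.$$
Exactly $k$ ends of blocks are followed by $AB$. At the $j$-th of them, the past is $\vartheta B\cdot B(AAB)^{j-1}A$ and the future is $AB(AAB)^{k-j}AA\cdot\overline A$. We compare them with the past and future that define $p_*$ and $f_*$.

The two pasts share the suffix $B(AAB)^{j-1}A$, which has odd length. It is preceded by $B$ in $a$ and by $AA$ in $\overline{AAB}$. By \eqref{e.UA}, it follows that $P_i<p_*$.

The two futures share the prefix $AB(AAB)^{k-j}AA$, which also has odd length. It is followed by a tail of value $f$ in $a$, and by a tail of value $f'<f$ in $\overline{AAB}$. So $F_i<f_*$.

All $k$ values are therefore less than $\ell$. The middle one tends to $\ell$ as $k\to\infty$, uniformly in $\vartheta$. By Lemma \ref{l.values}, for large $k$ the supremum $m(a)$ is attained at one of these $k$ positions and lies in $(\ell-\varepsilon,\ell)$. By Corollary \ref{c.isolated}, $m(a)\notin L$ for large $k$.

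Fix such a $k$. The continued fractions of the reversed words $\vartheta$ form a regular Cantor set, which has positive dimension. It is covered by $k$ subsets, according to the position where $m(a)$ is attained. On each subset, $m(a)$ is a non-constant M\"obius function of the point. So the values $m(a)$ form a set of positive dimension.
\end{proof}

\section{Surfaces for which $M\setminus L$ contains an interval}\label{s.surface}

\subsection{Triangulations and heights}

Take a triangulation of a closed oriented surface with a single vertex, and assign a positive number $\lambda(e)$ to each edge. By Penner's theorem \cite{Pe}, these data determine a pair $(\Gamma,\mathcal V)$ as in the introduction. The triangulation lifts to an ideal triangulation of the hyperbolic plane whose vertices correspond to $\mathcal V/\pm1$, and $|\det(v,w)|=\lambda(e)$ for each edge $e=\{v,w\}$. The numbers $\lambda(e)$ are coordinates on the space of marked pairs $(\Gamma,\mathcal V)$.

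For a geodesic $\gamma$, let $Q$ be a form of discriminant $1$ that vanishes at its endpoints, and put $h_v=1/|Q(v)|$. Choose unimodular coordinates in which $v=(1,0)$ is the point at infinity. Then $h_v$ is the distance between the endpoints of $\gamma$. A triangle at $v$ whose adjacent sides have values $a,b$ and whose opposite side has value $d$ fills a vertical strip of \emph{width} $d/(ab)$.

In each triangle that it crosses, $\gamma$ \emph{turns} left or right around the vertex common to the two sides that it meets. Among triangles with all sides equal to $1$, a maximal string of $k$ turns around $v$ gives
\begin{equation}\label{e.turns}
k<h_v<k+2.
\end{equation}

\begin{lemma}\label{l.heights}
\begin{itemize}
\item[(i)] If $\gamma$ crosses an edge $e=\{v,w\}$, then $\max(h_v,h_w)\ge2/\lambda(e)$.
\item[(ii)] Assume that $\lambda$ satisfies the triangle inequalities on every triangle. If an edge $\{v,w\}$ separates a vertex $u$ from $\gamma$, then $h_u\le\max(h_v,h_w)$.
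\end{itemize}
\end{lemma}

\begin{proof}
(i) The numbers $Q(v)$ and $Q(w)$ have opposite signs, and $Q$ has discriminant $\lambda(e)^2$ in the basis $v,w$. So $4|Q(v)Q(w)|\le\lambda(e)^2$.

(ii) By induction, we may assume that $u,v,w$ span a triangle. With suitable signs, $u=sv+tw$ with $s,t>0$. The triangle inequality gives $s+t\ge1$. The two linear factors of $Q$ have constant sign on the cone spanned by $v$ and $w$. By the Cauchy--Schwarz inequality, $|Q(u)|^{1/2}\ge s|Q(v)|^{1/2}+t|Q(w)|^{1/2}$.
\end{proof}

Assume the triangle inequalities. By (ii), the Markov value of $\gamma$ is the supremum of $h_v$ over the vertices of the triangles that it crosses. Likewise, the Lagrange value of $\alpha$ is the upper limit of $h_v$ over these vertices along the vertical geodesic ending at $\alpha$.

\subsection{Construction of the surface}

We first build a \emph{core} from three parts. In the first two, all edges have $\lambda=1$.

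\emph{The horseshoe.} Glue triangles to form two directed loops, with the sequences of turns
$$LRRLRLRRL\qquad\text{and}\qquad RLLR.$$
The loops share their first triangle $X$, their last triangle $Y$, and the edge leading from $Y$ to $X$. They are otherwise disjoint. Let $T$ be the fifth triangle of the long loop, and let $w$ be the vertex around which the fourth triangle turns. The free side of $T$ ends at $w$.

\emph{The bridge.} Attach a fan of three triangles around $w$ to the free side of $T$. Call the last edge of the fan through $w$ the \emph{port}.

\emph{The chamber.} Let $N$ be large. Form a torus from two triangles with all sides $N$, and cut it along one edge. Glue the two resulting sides to the long sides of a triangle with sides $N,N,1$. This gives a one-holed torus with one boundary edge and one vertex. Glue the boundary edge to the port.

The nine corners of the chamber have total width $\tau=2+6/N+1/N^2$. Let $\sigma$ be its boundary holonomy, taken with positive trace, and let $v$ be a vertex on the corresponding boundary component. The relation $\sigma v+\sigma^{-1}v=(\operatorname{tr}\sigma)v$ shows that $\operatorname{tr}\sigma=\tau$. So the length $\delta$ of the boundary geodesic tends to $0$ as $N\to\infty$.

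We now close up the core. Each of its vertices lies on a free side. To each free side, attach a triangle with sides $1,0.6,0.6$. To each of the two new sides, attach a triangle with sides $0.6,0.36,0.36$. Call the edges with $\lambda=0.36$ \emph{walls}. Every boundary component has at least four walls, so we can glue the walls in pairs to get a closed oriented surface on which they form a connected graph. This graph contains all the vertices.

If a wall joins two distinct vertices, cut along it and insert an annulus made of two triangles with all sides $0.36$. This merges the two vertices and creates no new one. Repeating the operation leaves a single vertex. After that, one more insertion splits the vertex in two, and a further insertion merges them again and raises the genus by one. So every large genus occurs. All the triangle inequalities are strict.

\subsection{A gap in the Lagrange spectrum}

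\begin{lemma}\label{l.gap}
For large $N$, we have $L(\Gamma)\cap(4,5)=\emptyset$.
\end{lemma}

\begin{proof}
Consider a ray with Lagrange value less than $5$, and discard an initial segment. By Lemma \ref{l.heights}(i), the ray crosses no wall, so it stays in the core. It also never makes five consecutive turns around one vertex in unit triangles.

Passing from one loop to the other inside $X$, or inside $Y$, would force five such turns. So would passing through $T$ between the bridge and the fourth triangle of the long loop. Hence a ray in the horseshoe never changes its direction relative to the loops. A ray moving forwards never leaves the horseshoe, and a ray arriving from the bridge moves forwards.

The ray therefore crosses the bridge at most twice. If it ends in the horseshoe, it makes at most two consecutive equal turns, and its Lagrange value is at most $4$ by \eqref{e.turns}. If it ends in the chamber, its Lagrange value is at most $\tau<4$.
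\end{proof}

\subsection{End of the proof of Theorem \ref{t.2}}

Put a lift of $w$ at infinity, so that $T$, the bridge and the chamber fill the strips over $[-4,-3]$, $[-3,0]$ and $[0,\tau]$.

Let $K$ be the limit set of the stabilizer of this lift of the chamber. Its convex hull is $[e^{-\delta/2},e^{\delta/2}]$. Let $K'$ be the set of endpoints of the rays that go from the bridge into $T$ and then follow the loops forwards forever. It is a regular Cantor set that does not depend on $N$. Its points have the form $-3-[0;2,2,\dots]$, so $K'\subset(-3.5,-3.4)$.

Let $\gamma$ join $x\in K$ to $y\in K'$. For large $N$, we have $h_w=x-y\in(4.3,4.6)$. We claim that $h_v<4$ at every other vertex of a triangle crossed by $\gamma$.
\begin{itemize}
\item At the vertices $-j$ with $j=0,1,2,3$, we have $h_v=1/(x+j)+1/(|y|-j)<4$.
\item At the other vertices of the chamber, $\gamma$ crosses neither adjacent port, so $h_v\le\tau$.
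\item At the other vertices of the horseshoe, \eqref{e.turns} applies with $k\le2$.
\end{itemize}
So the Markov value of $\gamma$ is $x-y$. By Lemma \ref{l.gap},
$$K-K'\subset M(\Gamma)\setminus L(\Gamma).$$

The gaps of $K$ are spanned by lifts of the boundary geodesic of the chamber. By the collar lemma \cite[Chapter 4]{Bu}, distinct lifts are at distance at least $d$, where $\sinh(d/2)=1/\sinh(\delta/2)$. Two bounded gaps of lengths $g_1\le g_2$ at distance $b$ from each other therefore satisfy
$$\sinh^2(d/2)\le\frac{b(b+g_1+g_2)}{g_1g_2}\le\frac b{g_1}\Big(\frac b{g_1}+2\Big).$$
Similarly, a gap of length $g_1$ at distance $b$ from an end of $K$ satisfies $\sinh^2(d/2)\le b/g_1$. So the thickness of $K$ tends to infinity with $N$, while $K'$ has a fixed positive thickness.

Fix $N$ so large that the product of the two thicknesses exceeds $2$. Newhouse's gap lemma \cite[Chapter 4]{PT} says that two Cantor sets with thickness product greater than $1$ intersect, provided their convex hulls overlap and neither hull contains the other. The sets $K$ and $K'+t$ satisfy this condition for all $t$ in some open interval. Hence $K-K'$ contains an interval.

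Finally, perturb all the numbers $\lambda(e)$ slightly. The triangle inequalities persist and the widths vary continuously, so the proof of Lemma \ref{l.gap} gives $L(\Gamma)\cap(4.1,4.9)=\emptyset$. The set $K-K'$ stays inside this gap and still consists of Markov values. The length $\delta$ varies continuously, and so does the thickness of the regular Cantor set $K'$ \cite[Chapter 4]{PT}. So the conclusion holds on an open set of surfaces. \qed

\end{document}
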